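\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Solutions of the Liouville equation bounded from above]{An elementary classification of solutions of the Liouville equation bounded from above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eremenko, Gui, Li and Xu which lists all solutions of
$$-\Delta u=e^{2u}\quad\mbox{in}\quad\R^2$$
that have an upper bound. The proof uses only mean values, integration by parts and Liouville's theorem on entire functions. Its key point is that if $u\le-1$, then the entire function $u_{zz}-u_z^2$ is bounded pointwise by a constant multiple of $u^2$. The same inequality removes Nevanlinna theory from the description of solutions with $u(z)\le O(\ln|z|)$.
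\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivating question}
We study classical, and hence smooth, real solutions of the Liouville equation
\begin{equation}\label{L}
-\Delta u=e^{2u}\quad\mbox{in }\R^2,
\end{equation}
and we write $z=x+iy$. Chen and Li \cite{CL} found all solutions with finite area $\int e^{2u}$. Eremenko, Gui, Li and Xu \cite{EGLX} found all solutions that are bounded from above, a class which also contains solutions of infinite area. The heart of their theorem is that for such a solution the entire function
\begin{equation}\label{P}
P:=u_{zz}-u_z^2
\end{equation}
is constant. This suggests the following question.

\begin{question}\label{q}
Is there a direct and elementary reason why an upper bound on $u$ makes $P$ constant?
\end{question}

We know of two earlier proofs that $P$ is constant. In \cite{EGLX}, Nevanlinna theory, through the lemma on the logarithmic derivative, shows that $P$ is a polynomial. Asymptotic integration of $w''+Pw=0$ then excludes positive degrees.

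The second proof, which is the closest to ours, is due to Cai, Lai and Zhang \cite{CLZ}. Like Hang and Wang \cite{HW} in the case of finite area, they estimate the two terms of \eqref{P} by PDE methods. They first prove $\int_{B_R}e^{2u}=O(R^{2-\epsilon})$ by an induction over scales, which rests on a ``self-similar'' Harnack inequality and a quantitative maximum principle. Next they use $C^{1,\alpha}$ and Schauder estimates to get $\deg P\le1$. Finally they exclude degree one by a winding number argument. Their area estimate also holds for variable curvature, which we do not consider.

In this paper we answer Question \ref{q} by an argument of less than a page, which needs none of these steps.

\subsection{Main results}
We begin with the symmetries of the problem.

\begin{remark}\label{ts}
For $\lambda\in\C\setminus\{0\}$ and $z_0\in\C$, the transformation
$$u(z)\mapsto\ln|\lambda|+u(\lambda z+z_0)$$
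preserves \eqref{L}. It replaces $P(z)$ by $\lambda^2P(\lambda z+z_0)$.
\end{remark}

\subsubsection{Solutions bounded from above}
Our main purpose is a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.6]{EGLX}}]\label{upb}
A solution of \eqref{L} is bounded from above if and only if a transformation in Remark \ref{ts} brings it to the form
\begin{equation}\label{cr}
u=\ln\frac{2}{1+x^2+y^2}
\end{equation}
or to the form
\begin{equation}\label{ut}
u=\ln\frac{2e^x}{1+t^2+2te^x\cos y+e^{2x}},\qquad t\ge0.
\end{equation}
\end{theorem}

The idea is to compare $P$ with $u$ itself, rather than with a power of $|z|$. After scaling we have $u\le-1$, and an estimate on disks of fixed size gives
\begin{equation}\label{key}
|P|\le C_0u^2.
\end{equation}
We read this inequality in both directions. Since $|u|$ grows at most quadratically, $P$ is a polynomial. If this polynomial is not constant, then $-u\ge c|z|^{1/2}$ near infinity, so the area is finite. But finite area allows $-u$ to grow only logarithmically.

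What is new here is \eqref{key} and this use of it. The tools behind \eqref{key} are the textbook proofs of the inequalities of Harnack and Caccioppoli. The plan of working directly with \eqref{P} comes from \cite{HW,CLZ}, and we integrate the equation for constant $P$ as in \cite{CLZ}.

\subsubsection{Solutions with a logarithmic upper bound}
In \cite{EGLX}, Theorem \ref{upb} is deduced from a description of the larger class $N$ of solutions for which
$$k(u):=\limsup_{z\to\infty}\frac{u(z)}{\ln|z|}<+\infty.$$
We recover this description as well. For real $k$, let $N(k)$ be the set of solutions with $k(u)=k$. By Liouville's formula \cite{Liouville}, each solution can be written as
\begin{equation}\label{rep}
u=\ln\frac{2|f'|}{1+|f|^2},
\end{equation}
where the \emph{developing map} $f$ is meromorphic and locally univalent in $\C$.

\begin{theorem}[{\cite[Theorem 1.9]{EGLX}}]\label{e1}
The values of $k(u)$ on $N$ are exactly $-2$ and $0,\frac12,1,\frac32,\dots$. For a solution $u$ with developing map $f$, the following hold.
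\begin{enumerate}
\item $u\in N(-2)$ if and only if $f$ is linear-fractional. In every other case $f$ is transcendental.
\item For $k\ge0$, we have $u\in N(k)$ if and only if $f$ is a ratio of two linearly independent solutions of $w''+Qw=0$ for a nonzero polynomial $Q$ of degree $2k$.
\item If $u\in N(k)$ and $k\ge0$, then for some $c>0$ and $\theta_0\in\R$,
\begin{equation}\label{asy}
u(re^{i\theta})=-cr^{k+1}\bigl|\sin\bigl((k+1)(\theta-\theta_0)\bigr)\bigr|+o(r^{k+1}),\qquad r\to\infty,
\end{equation}
uniformly in $\theta$. Each zero $\theta$ of this sine\footnote{In the arXiv text of \cite{EGLX} the condition on these directions is printed with $k$ in place of $k+1$. Formula \eqref{asy} shows that $k+1$ is meant.} is the asymptotic direction of a curve tending to $\infty$ on which $u=k\ln|z|+O(1)$.
\end{enumerate}
\end{theorem}

Here a rescaled form of \eqref{key} takes the place of Nevanlinna theory. The remaining step is the classical Liouville--Green approximation. We prove what we need of it and claim no novelty for that step.

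\medskip
The paper is arranged as follows. Section 2 shows that $P$ is entire and finds the solutions with constant $P$. Section 3 proves Theorem \ref{upb}. Section 4, which is not needed for Theorem \ref{upb}, proves Theorem \ref{e1}. Section 5 contains some comments.

\section{The function $P$ and the explicit solutions}
Equation \eqref{L} says that $u_{z\bar z}=-e^{2u}/4$. Differentiating in $z$ gives $u_{zz\bar z}=2u_zu_{z\bar z}$, that is, $P_{\bar z}=0$. Hence $P$ is entire.

\begin{proposition}\label{const}
Let $u$ be a solution of \eqref{L} with constant $P$. Up to a transformation in Remark \ref{ts}, $u$ is given by \eqref{cr} if $P=0$, and by \eqref{ut} if $P\ne0$.
\end{proposition}

\begin{proof}
By Remark \ref{ts} we may assume that $4P=-\epsilon$ with $\epsilon\in\{0,1\}$. Let $v=e^{-u}$. Then \eqref{L} becomes
\begin{equation}\label{v}
v\Delta v-|\nabla v|^2=1,
\end{equation}
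and \eqref{P} becomes $4v_{zz}=\epsilon v$, that is, $v_{xy}=0$ and $v_{xx}-v_{yy}=\epsilon v$. Hence $v=A(x)+B(y)$, where $A''-\epsilon A$ and $B''+\epsilon B$ are equal to the same constant $c$.

Case 1: $\epsilon=0$. Here $\Delta v=2c$, so $c>0$ by \eqref{v}. After a translation, $v=\frac c2|z|^2+b$, and \eqref{v} gives $2bc=1$. The transformation with $\lambda=1/c$ turns $v$ into $(1+|z|^2)/2$, which is \eqref{cr}.

Case 2: $\epsilon=1$. Replacing $A,B$ by $A+c,B-c$, we may assume that $c=0$. Then
$$v=\alpha e^x+\beta e^{-x}+t\cos(y-y_0),\qquad t\ge0,$$
and \eqref{v} gives $4\alpha\beta=1+t^2$. Since $v>0$, both $\alpha$ and $\beta$ are positive. A translation makes $y_0=0$ and $\alpha=1/2$. Then $\beta=(1+t^2)/2$, which is \eqref{ut}.
\end{proof}

\section{Proof of Theorem \ref{upb}}
We write $B_r(a)$ for the closed disk with center $a$ and radius $r$, and $B_r=B_r(0)$. The first lemma is standard.

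\begin{lemma}\label{mean}
Let $h$ be smooth, with $h\ge0$ and $0\le\Delta h\le M$ in $B_{2r}$. Then
\begin{equation}\label{H}
\max_{B_r}h\ \le\ 4h(0)+\frac2\pi\int_0^{2r}\Bigl(\int_{B_s}\Delta h\Bigr)\frac{ds}{s}\ \le\ 4h(0)+4Mr^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $m(s)$ be the mean of $h$ over $\partial B_s$. By the divergence theorem, $2\pi sm'(s)=\int_{B_s}\Delta h$. So $m$ is nondecreasing, and the middle expression in \eqref{H} equals $4m(2r)$. Since $h$ is subharmonic and nonnegative, for $b\in B_r$ we have
$$h(b)\le\frac1{\pi r^2}\int_{B_r(b)}h\le\frac1{\pi r^2}\int_{B_{2r}}h\le4m(2r).$$
The second inequality in \eqref{H} follows from $\int_{B_s}\Delta h\le M\pi s^2$.
\end{proof}

\begin{lemma}\label{point}
There is an absolute constant $C_0$ such that, if $u$ solves \eqref{L} and $u\le-1$ in $B_2(a)$, then $|P(a)|\le C_0u(a)^2$.
\end{lemma}

\begin{proof}
We may take $a=0$. In $B_2$ the function $h=-u$ satisfies $h\ge1$ and $0\le\Delta h\le1$. Hence $\Delta(h^2)\ge2|\nabla h|^2=8|h_z|^2$ there, and \eqref{H} gives $h\le8h(0)$ in $B_1$.

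Fix a smooth radial function $\varphi\ge0$ supported in $B_1$ with $\int\varphi=1$. The mean value property of the holomorphic function $P=-h_{zz}-h_z^2$ and integration by parts give
\begin{align*}
|P(0)|=\Bigl|\int(h_{zz}+h_z^2)\varphi\Bigr|
&\le\Bigl|\int h_{zz}\,\varphi\Bigr|+\frac18\int\Delta(h^2)\,\varphi\\
&=\Bigl|\int h\,\varphi_{zz}\Bigr|+\frac18\int h^2\Delta\varphi\ \le\ C_0h(0)^2,
\end{align*}
because $1\le h\le h^2\le64h(0)^2$ on the support of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upb}]
Let $u$ be bounded from above. By Remark \ref{ts} with small $\lambda$, we may assume that $u\le-1$ in the plane. Then $h=-u\ge1$, $0\le\Delta h\le1$, and Lemma \ref{point} gives $|P|\le C_0h^2$ everywhere. By \eqref{H}, $h=O(|z|^2)$. Hence $P=O(|z|^4)$, and $P$ is a polynomial.

Suppose that $P$ is not constant. Then for some $c>0$ and all large $|z|$,
\begin{equation}\label{low}
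h(z)\ge\bigl(|P(z)|/C_0\bigr)^{1/2}\ge c|z|^{1/2}.
\end{equation}
Therefore $\Delta h=e^{-2h}$ is integrable over the plane. The first inequality in \eqref{H} now gives $h=O(\ln|z|)$, which contradicts \eqref{low}. So $P$ is constant, and Proposition \ref{const} applies.

Conversely, $e^{-u}\ge1/2$ in \eqref{cr}, while in \eqref{ut}
$$e^{-u}=\tfrac12e^x+\tfrac12(1+t^2)e^{-x}+t\cos y\ge\sqrt{1+t^2}-t>0.$$
So these solutions and their transforms are bounded from above.
\end{proof}

\section{Proof of Theorem \ref{e1}}
We first recall a classical property of the Schwarzian derivative $Sf=(f''/f')'-\frac12(f''/f')^2$; see \cite[Chapter 10]{Hille}. If $Q$ is entire, then a nonconstant meromorphic function $f$ satisfies $Sf=2Q$ if and only if it is a ratio of two linearly independent solutions of $w''+Qw=0$.

Differentiating \eqref{rep} gives $Sf=2P$. So a developing map is such a ratio exactly when $Q=P$. If we write $f=w_1/w_2$ in this way, then the Wronskian of $w_1,w_2$ is constant, and \eqref{rep} becomes
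\begin{equation}\label{sq}
e^{-u}=\gamma\bigl(|w_1|^2+|w_2|^2\bigr),\qquad w_j''+Pw_j=0,
\end{equation}
with a constant $\gamma>0$.

\begin{lemma}\label{poly}
If $u\in N$, then $P$ is a polynomial.
\end{lemma}

\begin{proof}
Take any $\kappa>\max\{k(u),0\}$, and let $R=|a|\ge2$ be large. In $B_{2R}$ the function $h=\kappa\ln R-u$ satisfies $h\ge1$ and $0\le\Delta h\le R^{2\kappa}$. By \eqref{H}, $h(a)=O(R^{2\kappa+2})$. By Remark \ref{ts}, $-h(a+R^{-\kappa}z)$ is a solution of \eqref{L}, and it is at most $-1$ for $z\in B_2$. Lemma \ref{point} gives
\begin{equation}\label{scaled}
R^{-2\kappa}|P(a)|\le C_0h(a)^2.
\end{equation}
Hence $P(a)=O(|a|^{6\kappa+4})$.
\end{proof}

The next lemma is the Liouville--Green approximation, with its usual proof by an integral equation; compare \cite[Chapter 7]{Hille} and \cite[Chapter 6]{Olver}.

\begin{lemma}\label{LG}
Suppose that $P$ is a monic polynomial of degree $d\ge0$, and let $\rho=d/2+1$. Then there is a function $\zeta(z)\sim z^\rho/\rho$ such that
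\begin{equation}\label{sharp}
u(z)=\frac d2\ln|z|-2|\im\zeta(z)|+O(1),\qquad z\to\infty,\quad|\arg z|\le\frac{\pi}{d+2}.
\end{equation}
Moreover, $\zeta$ is real on a curve along which $z\to\infty$ and $\arg z\to0$.
\end{lemma}

\begin{proof}
We use $s=z^\rho/\rho$ as a coordinate on the simply connected region $|s|>R_0$, $|\arg s|<\pi$, where $R_0$ is so large that $|P/z^d-1|<1/2$. Let $\zeta=F(s)$ be a primitive of $P^{1/2}dz=(P/z^d)^{1/2}ds$, with the principal root on the right. Since $F'$ is bounded and tends to $1$, we have $F(s)=s+o(|s|)$ uniformly. Let
$$D=\{\zeta:|\arg(\zeta-R)|<3\pi/4\},$$
with $R$ large. For $\zeta\in D$, Rouch\'e's theorem shows that $F(s)=\zeta$ has exactly one root in the disk $|s-\zeta|<|\zeta|/2$, and that this root is simple. This defines a holomorphic inverse of $F$ on $D$. By uniqueness of the root, its image contains all large $s$ with $|\arg s|\le\pi/2$, which is the sector in \eqref{sharp}. The image of the ray $\zeta>R$ is the required curve.

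The substitution $w=P^{-1/4}W(\zeta)$ turns $w''+Pw=0$ into
$$W''+W=gW\quad\mbox{in }D,\qquad g=\frac{P''(z)}{4P(z)^2}-\frac{5P'(z)^2}{16P(z)^3}=O(|z|^{-d-2})=O(|\zeta|^{-2}).$$
For each choice of sign, consider the equation
\begin{equation}\label{int}
Y_\pm(\zeta)=1+\int_0^\infty\frac{e^{\pm2i\tau}-1}{\pm2i}\,g(\zeta+\tau)Y_\pm(\zeta+\tau)\,d\tau.
\end{equation}
For $\zeta\in D$ and $\tau\ge0$ we have $\zeta+\tau\in D$ and $|\zeta+\tau|\ge(|\zeta|+\tau)/3$. Hence $\int_0^\infty|g(\zeta+\tau)|\,d\tau=O(1/|\zeta|)$. The fraction in \eqref{int} has modulus at most $1$. So for large $R$ the right side is a contraction on the bounded holomorphic functions in $D$, and its fixed point satisfies $Y_\pm=1+O(1/|\zeta|)$.

Differentiating \eqref{int} gives $Y_\pm''\pm2iY_\pm'=gY_\pm$. Hence
$$w_\pm=P^{-1/4}e^{\pm i\zeta}Y_\pm(\zeta)$$
solve $w''+Pw=0$. They are independent, since their ratio $e^{2i\zeta}(1+o(1))$ is not constant. The bases $(w_1,w_2)$ and $(w_+,w_-)$ differ by a constant invertible matrix, so \eqref{sq} gives
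\[-u=\ln\bigl(|w_+|^2+|w_-|^2\bigr)+O(1)=-\frac d2\ln|z|+2|\im\zeta|+O(1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{e1}]
The map $f$ is linear-fractional exactly when $P=0$, and then $u\in N(-2)$ by Proposition \ref{const}. Any other $f$ is transcendental. Indeed, a rational function of degree at least two has at least two distinct critical points on the sphere, and so is not locally univalent in $\C$.

Suppose next that $P$ is a polynomial with leading term $\alpha z^d$, $\alpha\ne0$. For each of the $d+2$ roots $\lambda$ of $\alpha\lambda^{d+2}=1$, Lemma \ref{LG} applies to $\ln|\lambda|+u(\lambda z)$. The corresponding sectors $|\arg(z/\lambda)|\le\pi/(d+2)$ cover the plane. Hence $u\le\frac d2\ln|z|+O(1)$ near infinity, with equality along a curve in each direction $\arg\lambda$. Thus $k(u)=d/2$ and $\rho=k(u)+1$. Since these directions differ by multiples of $\pi/\rho$, formula \eqref{sharp} also gives \eqref{asy}, with $c=2|\alpha|^{1/2}/\rho$ and $\theta_0$ the argument of any one root.

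By Lemma \ref{poly}, these two cases exhaust $N$. This proves (1)--(3) and restricts $k(u)$ to the stated values. All these values occur. For any polynomial $Q$, a ratio of independent solutions of $w''+Qw=0$ is locally univalent, so \eqref{rep} defines a solution with $P=Q$.
\end{proof}

\section{Further remarks}
For $h=-u$, the quantity $m(r)-h(0)$ in the proof of Lemma \ref{mean} is twice the Ahlfors--Shimizu characteristic of $f$. So Lemma \ref{point} plays the part that the lemma on the logarithmic derivative plays in \cite{EGLX}. Because it is pointwise, it also bounds $-u$ from below, and this is why Theorem \ref{upb} needs no asymptotic integration.

The same reasoning gives the sharp bound $\deg P\le2k$ in every class $N(k)$, $k\ge0$, without Lemma \ref{LG}. If $k<\kappa<\frac12\deg P$, then by \eqref{scaled} the function $-u$ grows at least like a positive power of $|z|$. The area is then finite, and \eqref{H} gives $h(a)=O(\ln|a|)$, a contradiction.

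The planar rigidity statements of \cite[Theorem 1.7]{EGLX} are derived there from Theorem \ref{upb}, so they too no longer depend on Nevanlinna theory or on asymptotic integration. Bergweiler, Eremenko and Langley \cite{BEL} have removed the upper bound from the rigidity statements on concavity and on diameter $\pi$. Concave solutions in higher dimensions, which we have not treated, are classified by Gui, Li, Wang and Xu \cite{GLWX}.

\end{document}
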